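\documentclass[sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}

\newcommand\OC{System I\xspace}
\newcommand\OCe{System I$^\eta$\xspace}
\newcommand\PF[1]{\mathsf{PF}(#1)}
\newcommand\conj[1]{\mathsf{conj}(#1)}
\newcommand\eq{\rightleftarrows}
\newcommand\re{\hookrightarrow}
\newcommand\basicre{\re_{\triangle}}
\newcommand\toreq{\rightsquigarrow}
\newcommand\V{\mathcal V}
\newcommand\D{\mathcal D}
\newcommand\N{\mathbb N}
\newcommand\val[1]{\llbracket #1\rrbracket}
\newcommand\maj[1]{\langle #1\rangle}
\newcommand\tr[2]{\lfloor #1\rfloor_{#2}}
\newcommand\rl[1]{\textsc{(#1)}}

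\begin{document}

\begin{frontmatter}

\title{A decreasing measure\\ for extensional proofs modulo isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\OCe is a proof language, due to D\'iaz-Caro and Dowek, in which isomorphic
propositions are identified and proofs can be $\eta$-expanded. Its strong
normalization was established by reducibility, through an analysis of the
equivalence classes of terms and a simultaneous proof of five properties by
nested inductions. We give a short proof of the same theorem. We assign to each
term a natural number that is preserved by the equivalence rules and decreased
by every reduction step, expansions included. The rules are checked one at a
time, and no equivalence class is ever inspected.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Proofs modulo isomorphisms}

A function of two arguments carries the same information as a function of a
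pair, and a function returning a pair the same as a pair of functions. Such
correspondences are called isomorphisms. For implication and conjunction, four
equations generate them all~\cite{Soloviev,DiCosmo}.

In \OC~\cite{DD19}, D\'iaz-Caro and Dowek treat these equations as equalities.
A pair can then be applied, an abstraction can be projected, and arguments can
be supplied in any order. Proofs are reduced modulo an equivalence relation.
Reduction is non-deterministic, because a projection may return any component
that has the requested type. \OCe~\cite{DD23} adds expansion rules for both
connectives, so that every closed normal proof is an introduction. The main
theorem about this calculus is that all its reduction sequences are finite.

\subsection{Normalization by reducibility}

The proof of this theorem in~\cite{DD23} extends the reducibility argument of
Jay and Ghani~\cite{JayGhani}. Such an argument has to list the reducts of a
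term, and here a reduct may come from any term equivalent to it. The proof
therefore starts by describing the terms equivalent to a product, and their
reducts. Next, because of the expansions, three closure properties and two
adequacy properties are proved together. Finally, as an application need not be
neutral, both adequacy properties are strengthened, and each takes two further
nested inductions.

We know of no other proof for \OCe. Reducibility is also the method used for
\OC~\cite{DD19}, for its polymorphic extension~\cite{PSI}, and in the
formalization of S\'ettimo, Sottile, and Manzino~\cite{SSM}. The latter concerns
a different calculus, where terms carry witnesses of the isomorphisms and the
equivalence is replaced with directed rules.

\subsection{Normalization by monotone functionals}

Another method, introduced by Gandy~\cite{Gandy} and developed by de
Vrijer~\cite{deVrijer} and van de Pol~\cite{vdPol}, interprets terms as monotone
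functionals over $\N$, in such a way that reduction decreases the
interpretation (see~\cite{BS} for a comparison with other measures). It suits
rewriting modulo equations, as it only asks that the two sides of each equation
have the same value. Three obstacles stand in the way of using it for \OCe.
\begin{itemize}
\item The components of a pair are not ordered, and neither are the arguments
  of a function. So the connectives cannot be read as ordinary products and
  function spaces.
\item No interpretation that is strictly monotone in all contexts can decrease
  under both $\beta$-reduction and $\eta$-expansion, since this would give
  $rs>(\lambda x.rx)s>rs$. The calculus avoids this loop by forbidding
  expansion in \emph{major position}, that is, as the left part of an
  application or as the body of a projection.
\item Reduction can lift this prohibition. The term $\pi_A((r\times s)t)$
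  reduces to $\pi_A(rt\times st)$, where $rt$ and $st$ may be expanded although
  $(r\times s)t$ could not.
\end{itemize}

\subsection{\texorpdfstring{A measure for \OCe}{A measure for System I-eta}}

We overcome the first obstacle by interpreting pairing as addition, and a term
as a numerical function of the \emph{sum} of its arguments. The equivalence
rules then come down to the laws of addition. For the other two, we give each
term two values, one for major positions and one for the others. They differ by
an operator that depends only on the type. This operator is charged at every
cut and at every place where an expansion may occur, and each reduction step is
paid for by one such charge.

Besides Gandy's method, several ingredients are borrowed. Our domain is made of
the finite stages of a construction of Scott~\cite{Scott}. Reading a term as a
map from its stack of arguments to an answer comes from continuation
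semantics~\cite{SR}. Inserting type-indexed operators that anticipate expansions
is the idea of Di Cosmo and Kesner's simulation~\cite{DK}, and our two values
follow the two modes of bidirectional typing~\cite{PT}. What we add is the
additive interpretation, and a single operator that pays for all the reduction
rules.

Our result is Theorem~\ref{thm:SN}: strong normalization for the unmodified
calculus, open terms included, with a bound on the length of reductions. Its
proof is Section~\ref{sec:SN}. Sections~\ref{sec:types} to~\ref{sec:SR} recall
the calculus and reprove subject reduction, so that no result of~\cite{DD23} is
assumed. Section~\ref{sec:cons} recovers consistency and the introduction
property.

\section{Type isomorphisms}\label{sec:types}

\subsection{Types and their equivalence}

Types are generated by $A=\tau\mid A\Rightarrow A\mid A\wedge A$.

\begin{definition}[Type equivalence]
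We write $\equiv$ for the congruence generated by
\begin{align*}
A\wedge B&\equiv B\wedge A &
A\Rightarrow(B\wedge C)&\equiv(A\Rightarrow B)\wedge(A\Rightarrow C)\\
A\wedge(B\wedge C)&\equiv(A\wedge B)\wedge C &
(A\wedge B)\Rightarrow C&\equiv A\Rightarrow B\Rightarrow C
\end{align*}
\end{definition}

\subsection{Weight of types}

We measure a type by its cardinality as a finite set, a reading that goes back
at least to Solov'ev~\cite{Soloviev}.

\begin{definition}[Weight]
$|\tau|=2$, \ $|A\wedge B|=|A|\,|B|$, \ and \ $|A\Rightarrow B|=|B|^{|A|}$.
\end{definition}

\begin{lemma}\label{lem:weight}
Equivalent types have the same weight. The weights $|A|$ and $|B|$ are both
strictly smaller than $|A\wedge B|$ and than $|A\Rightarrow B|$.
\end{lemma}
\begin{proof}
The four equations are laws of multiplication and exponentiation, and every
weight is at least $2$.
\end{proof}

\subsection{Decomposition of types}

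The next lemma, from~\cite{DD23}, serves only to show that terms and their
reducts have well-defined types.

\begin{lemma}\label{lem:dec}~
\begin{enumerate}
\item If $A\Rightarrow B\equiv A\Rightarrow C$, then $B\equiv C$.
\item If $A\Rightarrow B\equiv C_1\wedge C_2$, there are types $B_1,B_2$ with
  $B\equiv B_1\wedge B_2$ and $C_i\equiv A\Rightarrow B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define inductively a forest to be a finite multiset $[H_1,\dots,H_k]$ of
forests, and let $F*[H_1,\dots,H_k]=[F\uplus H_1,\dots,F\uplus H_k]$. The prime
factors of a type form a non-empty forest, given by $\PF\tau=[\varnothing]$ and
\[
\PF{A\wedge B}=\PF A\uplus\PF B,\qquad \PF{A\Rightarrow B}=\PF A*\PF B.
\]
Equivalent types have the same forest, because $\uplus$ is associative and
commutative, $F*(G\uplus H)=(F*G)\uplus(F*H)$, and $(F\uplus G)*H=F*(G*H)$.

Conversely, for a non-empty forest $F=[H_1,\dots,H_k]$, let $\conj F$ be the
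conjunction of the types $\conj{H_i}\Rightarrow\tau$, read as $\tau$ when $H_i$
is empty. It is defined up to $\equiv$, and $\PF{\conj F}=F$ by induction on
$F$. We have $\conj{F\uplus G}\equiv\conj F\wedge\conj G$ and, distributing and
then uncurrying, $\conj F\Rightarrow\conj G\equiv\conj{F*G}$. So
$\conj{\PF A}\equiv A$ by induction on $A$. Thus $\mathsf{PF}$ is a bijection
from types modulo $\equiv$ to non-empty forests.

Now $F*G$ is the image of the multiset $G$ under the injective map
$H\mapsto F\uplus H$. Hence $F*G=F*G'$ implies $G=G'$, which is the first
statement. Moreover, a splitting of $F*G$ into two non-empty parts is the image
of such a splitting of $G$, which is the second.
\end{proof}

\section{\texorpdfstring{The \OCe}{The System I-eta}}\label{sec:calculus}

The definitions in this section are those of~\cite{DD23}.

\subsection{Syntax}

Each type $A$ has an infinite set $\V_A$ of variables. These sets coincide for
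equivalent types and are disjoint otherwise. Preterms, taken up to renaming of
bound variables, are generated by
\[
r\ =\ x\mid\lambda x.r\mid rr\mid r\times r\mid\pi_A(r)
\]
and the notation $\lambda x^A.r$ indicates that $x\in\V_A$. Abstractions and
products are \emph{introductions}, while applications and projections are
\emph{eliminations}. A \emph{term} is a preterm that receives a type by the
rules of Table~\ref{tab:types}.

\begin{table}[t]
\[
\frac{x\in\V_A}{x:A}
\qquad
\frac{r:A\quad A\equiv B}{r:B}\,{\scriptstyle(\equiv)}
\qquad
\frac{r:B}{\lambda x^A.r:A\Rightarrow B}
\]
\[
\frac{r:A\Rightarrow B\quad s:A}{rs:B}
\qquad
\frac{r:A\quad s:B}{r\times s:A\wedge B}
\qquad
\frac{r:A\wedge B}{\pi_A(r):A}
\]
\caption{Typing rules.}
\label{tab:types}
\end{table}

\subsection{Operational semantics}

\begin{definition}
The relation $\eq$ is the closure of the rules of Table~\ref{tab:eq} under
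symmetry and under all contexts. The relations $\re$ and $\basicre$ are defined
together in Table~\ref{tab:red}. We write $r\toreq s$ when
$r\eq^*r'\re s'\eq^*s$ for some $r'$ and $s'$.
\end{definition}

Thus $\basicre$ excludes an expansion of the whole term, and it is the only
reduction allowed for a subterm in major position.

\begin{table}[t]
\begin{align*}
r\times s&\eq s\times r &&\rl{comm}\\
(r\times s)\times t&\eq r\times(s\times t) &&\rl{asso}\\
\lambda x^A.(r\times s)&\eq(\lambda x^A.r)\times(\lambda x^A.s) &&\rl{dist}\\
rst&\eq r(s\times t) &&\rl{curry}
\end{align*}
\caption{Equivalence rules.}
\label{tab:eq}
\end{table}

\begin{table}[t]
\begin{align*}
(\lambda x^A.r)s&\re_{\beta\pi\zeta}r[s/x] &&\text{if }s:A &&(\beta)\\
\pi_A(r\times s)&\re_{\beta\pi\zeta}r &&\text{if }r:A &&(\pi)\\
(r\times s)t&\re_{\beta\pi\zeta}rt\times st && &&(\zeta)\\
r&\re_{\eta\delta}\lambda x^A.(rx) &&\text{if }r:A\Rightarrow B,\ x\text{ fresh} &&(\eta)\\
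r&\re_{\eta\delta}\pi_A(r)\times\pi_B(r) &&\text{if }r:A\wedge B &&(\delta)
\end{align*}
\centerline{In $(\eta)$ and $(\delta)$, $r$ must be a variable or an elimination.}
\[
\frac{r\re_{\beta\pi\zeta}s}{r\basicre s}
\qquad
\frac{r\re_{\eta\delta}s}{r\re s}
\qquad
\frac{r\basicre s}{r\re s}
\qquad
\frac{r\basicre s}{rt\basicre st}
\qquad
\frac{r\basicre s}{\pi_A(r)\basicre\pi_A(s)}
\]
\[
\frac{r\re s}{\lambda x.r\basicre\lambda x.s}
\qquad
\frac{r\re s}{tr\basicre ts}
\qquad
\frac{r\re s}{r\times t\basicre s\times t}
\qquad
\frac{r\re s}{t\times r\basicre t\times s}
\]
\caption{Reduction rules.}
\label{tab:red}
\end{table}

\section{Subject Reduction}\label{sec:SR}

Apart from uses of $(\equiv)$, the last rule of a typing derivation is
determined by the term. So the typing rules can be inverted up to $\equiv$, and
we do so without comment.

\begin{lemma}[Unicity]\label{lem:unicity}
The type of a term is unique up to $\equiv$.
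\end{lemma}
\begin{proof}
By induction on the term. The case of an application is
Lemma~\ref{lem:dec}(1), and the others are immediate.
\end{proof}

\begin{theorem}[Subject reduction]\label{thm:SR}
The relations $\eq$, $\re$, and $\basicre$ take a term of a given type to a term
of that type.
\end{theorem}
\begin{proof}
Replacing a subterm with a term of the same type preserves typing, so we only
consider the rules themselves.
\begin{itemize}
\item \rl{comm}, \rl{asso}, \rl{dist}: Each side is typable exactly when its
  components are, and the two types are related by the corresponding equation.
\item \rl{curry}: Each side has type $C$ exactly when $s:A$, $t:B$, and
  $r:A\Rightarrow B\Rightarrow C$ for some $A$ and $B$.
\item $(\beta)$: If $r:B$ and $s:A$, the redex has type $B$, and no other up to
  $\equiv$. Replacing the axioms for $x$ with derivations for $s$ gives
  $r[s/x]:B$.
\item $(\zeta)$: If $r\times s:A\Rightarrow B$ and $t:A$, then
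  Lemma~\ref{lem:dec}(2) gives $r:A\Rightarrow B_1$ and $s:A\Rightarrow B_2$
  with $B\equiv B_1\wedge B_2$. So $rt\times st:B$.
\item $(\pi)$, $(\eta)$, $(\delta)$: Both sides have the type named in the side
  condition, and Lemma~\ref{lem:unicity} applies.\qedhere
\end{itemize}
\end{proof}

\section{Strong Normalization}\label{sec:SN}

\noindent\textbf{Road-map of the proof.} We build one ordered set $\D$ whose
elements are monotone maps from $\D$ to $\N$ (Section~\ref{sec:domain}).
Informally, $f(u)$ is a cost for running $f$ on arguments whose sum is $u$. We
equip $\D$ with an application, an abstraction, and charging operators $R_n$
(Section~\ref{sec:ops}), and use them to interpret terms
(Section~\ref{sec:interp}). It then remains to check four equalities and five
inequalities, one for each rule (Section~\ref{sec:rules}).

\subsection{The domain}\label{sec:domain}

Throughout, monotone means non-decreasing. Let $\D_0=\N$, and let $\D_{n+1}$ be
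the set of monotone maps from $\D_n$ to $\N$, with pointwise sum and order.
Following Scott, define $e_n:\D_n\to\D_{n+1}$ and $p_n:\D_{n+1}\to\D_n$ by
\[
e_0(k)=(l\mapsto k),\quad p_0(f)=f(0),\quad
e_{n+1}(f)=f\circ p_n,\quad p_{n+1}(f)=f\circ e_n.
\]
By induction on $n$, these maps are monotone and additive, with
$p_n\circ e_n=\mathrm{id}$ and $e_n\circ p_n\leq\mathrm{id}$. We can therefore
regard each $e_n$ as an inclusion, compatible with sum and order.

\begin{definition}[Domain]
Let $\D=\bigcup_n\D_n$. For $f,u\in\D$, the number $f(u)$ is computed in any
stage $n$ such that $u\in\D_n$ and $f\in\D_{n+1}$. The \emph{truncation}
$\tr fn\in\D_n$ is $(p_n\circ\dots\circ p_{m-1})(f)$, for any $m\geq n$ such
that $f\in\D_m$.
\end{definition}

The choice of the stage is irrelevant, since $e_{n+1}(f)(e_n(u))=f(u)$ and
$p_m\circ e_m=\mathrm{id}$. Any finitely many elements lie in a common stage, so
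each $f\in\D$ is a monotone map from $\D$ to $\N$, it is determined by this map,
and sum and order are pointwise.

\begin{lemma}\label{lem:domain}~
\begin{enumerate}
\item Truncation is monotone and additive, and $\tr fn$ is the greatest element
  of $\D_n$ below $f$.
\item $\tr f{n+1}(u)=f(\tr un)$.
\item $\D_{n+1}$ consists of the monotone maps from $\D$ to $\N$ whose value at
  $u$ depends only on $\tr un$, and $\D_0$ consists of the constant maps.
\end{enumerate}
\end{lemma}
\begin{proof}
By the properties of $e_n$ and $p_n$, truncation is monotone and additive, fixes
$\D_n$, and satisfies $\tr fn\leq f$. This gives (1).

Let $m\geq n$. An element $f\in\D_{n+1}$ is identified with
$f\circ p_n\circ\dots\circ p_{m-1}\in\D_{m+1}$, so it satisfies
$f(u)=f(\tr un)$. For $f\in\D_{m+1}$, the truncation
$\tr f{n+1}=f\circ e_{m-1}\circ\dots\circ e_n$ is the restriction of $f$ to
$\D_n$. These two facts give (2). The first also gives (3): a monotone map that
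depends only on $\tr un$ is represented by its restriction to $\D_n$, and
$k(u)=e_0(k)(\tr u0)=k$ for $k\in\N$.
\end{proof}

By (1), if $n\leq m$, then $\tr un=\tr{\tr um}n\leq\tr um$. We write $f<g$ for
$f+1\leq g$, which means that $f(u)<g(u)$ for \emph{every} $u$. Truncation
preserves $<$, because $\tr{f+1}n=\tr fn+1$.

\subsection{Application, abstraction, and charges}\label{sec:ops}

\begin{definition}[Application and abstraction]
For $f,g\in\D$, and for a monotone map $\Phi:\D_n\to\D_m$ with $n<m$, let
\[
(f\cdot g)(u)=f(g+u)+g(0),\qquad(\Lambda_n\Phi)(u)=\Phi(\tr un)(u).
\]
\end{definition}

As usual in Gandy's method, the summand $g(0)$ accounts for reductions in an
argument that the function ignores.

\begin{lemma}\label{lem:app}
Let $n<m$.
\begin{enumerate}
\item If $f\in\D_m$, then $f\cdot g\in\D_m$. Application preserves $\leq$ and
  $<$ in each argument, $f\leq f\cdot g$, and $(f\cdot g)\cdot h=f\cdot(g+h)$.
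\item If $\Phi:\D_n\to\D_m$ is monotone, then $\Lambda_n\Phi\in\D_m$, and
  $\Phi(g)\leq(\Lambda_n\Phi)\cdot g$ for all $g\in\D_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $f\cdot g$ and $\Lambda_n\Phi$ are monotone in $u$. They depend only on
$\tr u{m-1}$, since this element determines $\tr{g+u}{m-1}$, $\tr un$, and the
value at $u$ of any element of $\D_m$. So they belong to $\D_m$. The rest of (1)
is read off the definition. For (2), we have $g\leq\tr{g+u}n$, hence
\[
\Phi(g)(u)\leq\Phi(\tr{g+u}n)(g+u)\leq((\Lambda_n\Phi)\cdot g)(u).\qedhere
\]
\end{proof}

In the next definition, $Q_n$ is modelled on the right-hand side of $(\zeta)$:
two copies of an application, with a charge at every node. It will also be large
enough for the other four rules.

\begin{definition}[Charges]
The operators $R_n:\D\to\D$ are defined by $R_0f=f$ and
\begin{align*}
Q_n(f,g)&=R_n\bigl(2\,R_n(R_nf\cdot R_ng)\bigr),\\
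R_{n+1}f&=1+\Lambda_n\bigl(g\mapsto Q_n(f,g)\bigr),
\end{align*}
where $2h=h+h$, and $R_n$ binds more tightly than application.
\end{definition}

\begin{lemma}\label{lem:R}
These operators are well defined, and for all $n$:
\begin{enumerate}
\item $R_n$ preserves $\leq$ and $<$, maps $\D_m$ into $\D_m$ for all $m\geq n$,
  and $f\leq R_nf$.
\item $2R_nf<R_{n+1}f$. In particular, $R_nf$ strictly increases with $n$.
\item $Q_n(f,g)<R_{n+1}f\cdot g$ for all $g\in\D_n$.
\item $R_a(f\cdot R_bg)\leq Q_n(f,g)$ for all $a,b\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is trivial for $n=0$. Assume it for $n$, and let $f\in\D_m$ with
$m\geq n+1$. By Lemma~\ref{lem:app}(1), $g\mapsto Q_n(f,g)$ is a monotone map
into $\D_m$, so $R_{n+1}f$ is defined and belongs to $\D_m$. As $Q_n$ preserves
$\leq$ and $<$ in $f$, so does $R_{n+1}$. Moreover, for all $g$,
\[
2R_nf\leq2(R_nf\cdot R_ng)\leq Q_n(f,g).
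\]
This gives (2) for $n$, hence $f\leq R_{n+1}f$, which completes (1) for $n+1$.

Statement (3) follows from Lemma~\ref{lem:app}(2), as
$(1+h)\cdot g=1+h\cdot g$. Statement (4) follows from (1) and (2), as
$R_a(f\cdot R_bg)\leq R_n(R_nf\cdot R_ng)\leq Q_n(f,g)$.
\end{proof}

\subsection{Interpretation of terms}\label{sec:interp}

A type used as an index stands for its weight: $\D_A$ is $\D_{|A|}$, and
likewise for $R_A$, $\Lambda_A$, and $\tr fA$. A \emph{valuation} $\rho$ maps
each variable of $\V_A$ to an element of $\D_A$, for every $A$.

\begin{definition}[Interpretation]\label{def:interp}
A term $t:A$ has a \emph{value} $\val t_\rho$ and a \emph{major value}
$\maj t_\rho$, defined by induction on $t$.
\begin{itemize}
\item If $t$ is a variable or an elimination, then
  \[
  \maj x_\rho=\rho(x),\qquad
  \maj{rs}_\rho=\tr{\maj r_\rho\cdot\val s_\rho}A,\qquad
  \maj{\pi_A(r)}_\rho=\tr{\maj r_\rho}A,
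  \]
  and $\val t_\rho=R_A\maj t_\rho$.
\item If $t$ is an introduction, then
  \[
  \val{r\times s}_\rho=\val r_\rho+\val s_\rho,\qquad
  \val{\lambda x^B.r}_\rho=\Lambda_B\bigl(g\mapsto\val r_{\rho[x:=g]}\bigr),
  \]
  and $\maj t_\rho=R_A\val t_\rho$.
\end{itemize}
\end{definition}

The first use of $R_A$ is the charge for a possible expansion, and the second is
the charge for a cut.

By Lemmas~\ref{lem:weight} and~\ref{lem:unicity}, the weight $|A|$ depends only
on $t$. Along with the definition, one checks with Lemmas~\ref{lem:app}
and~\ref{lem:R}(1) that both values belong to $\D_A$, are monotone in $\rho$,
and depend only on the restriction of $\rho$ to the free variables of $t$. In
particular, for an abstraction of type $A\equiv B\Rightarrow C$, the operator
$\Lambda_B$ receives a monotone map from $\D_B$ to $\D_C\subseteq\D_A$, and
$|B|<|A|$ as required.

We omit $\rho$ when it does not vary. For every term $t:A$, we have
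\begin{equation}\label{eq:both}
\val t\leq R_A\val t\qquad\text{and}\qquad\maj t\leq R_A\val t.
\end{equation}
Indeed, the second inequality is an equality if $t$ is an introduction, and
otherwise $\maj t\leq R_A\maj t=\val t$.

\begin{lemma}[Substitution]\label{lem:subst}
Let $x\in\V_B$, $s:B$, and $\rho'=\rho[x:=R_B\val s_\rho]$. Then
$\val{r[s/x]}_\rho\leq\val r_{\rho'}$ and
$\maj{r[s/x]}_\rho\leq\maj r_{\rho'}$.
\end{lemma}
\begin{proof}
By induction on $r$, for all $\rho$. If $r=x$, then by~\eqref{eq:both} both
values of $s$ are at most $R_B\val s_\rho=\maj x_{\rho'}\leq\val x_{\rho'}$.
Otherwise, $r$ and $r[s/x]$ have the same type and the same outermost
constructor. They are interpreted by the same clauses, which are monotone in the
values of the subterms. Under a binder $\lambda y$, we take $y\neq x$ not free
in $s$, so that changing $\rho(y)$ does not affect $\val s_\rho$.
\end{proof}

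\subsection{Checking the rules}\label{sec:rules}

By Theorem~\ref{thm:SR}, the two terms compared in each of the next lemmas have
the same type.

\begin{lemma}[Invariance]\label{lem:inv}
If $t\eq t'$, then $\val t=\val{t'}$ and $\maj t=\maj{t'}$ for every valuation.
\end{lemma}
\begin{proof}
The interpretation is compositional, so it is enough to consider the four rules.
In each of them, the two sides are both introductions or both eliminations.
Hence one of the two equalities implies the other.
\begin{itemize}
\item \rl{comm}, \rl{asso}: The values are equal, as the sum is commutative and
  associative.
\item \rl{dist}: The values are equal, as
  $\Lambda_n(\Phi+\Psi)=\Lambda_n\Phi+\Lambda_n\Psi$.
\item \rl{curry}: Let $t=rs_1s_2:C$ and $t'=r(s_1\times s_2)$, with $s_2:B$. Put
  $f=\maj r\cdot\val{s_1}$ and $g=\val{s_2}$. By the definition and
  Lemma~\ref{lem:app}(1),
  \[
  \maj t=\tr{\tr f{B\Rightarrow C}\cdot g}C,\qquad\maj{t'}=\tr{f\cdot g}C.
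  \]
  By Lemma~\ref{lem:domain}(2), to evaluate these at $u$ we evaluate
  $\tr f{B\Rightarrow C}$ and $f$, respectively, at $g+\tr u{|C|-1}$, and add
  $g(0)$. This point belongs to $\D_{|B\Rightarrow C|-1}$, on which the two maps
  agree.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Decrease]\label{lem:decrease}
For every valuation,
\begin{itemize}
\item if $t\re t'$, then $\val{t'}<\val t$;
\item if $t\basicre t'$, then $\val{t'}<\val t$ and $\maj{t'}<\maj t$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on the derivation of the step. Let $A$ be the type of $t$.

\medskip\noindent\emph{Expansions.} Here $t$ is a variable or an elimination.
Put $f=\maj t$ and $|A|=n+1$, so that $\val t=R_{n+1}f$.
\begin{itemize}
\item $(\delta)$, with $A\equiv B\wedge C$: By Lemma~\ref{lem:R}(2),
  \[
  \val{t'}=R_B\tr fB+R_C\tr fC\leq2R_nf<R_{n+1}f.
  \]
\item $(\eta)$, with $A\equiv B\Rightarrow C$: As $x$ is fresh,
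  Lemma~\ref{lem:R}(4) gives, for $g\in\D_B$,
  \[
  \val{tx}_{\rho[x:=g]}=R_C\tr{f\cdot R_Bg}C\leq Q_n(f,g).
  \]
  Taking $g=\tr uB\leq\tr un$, we get
  $\val{t'}(u)\leq Q_n(f,\tr un)(u)<(R_{n+1}f)(u)$.
\end{itemize}

\noindent\emph{Cuts.} Here $t$ is an elimination, so $\maj t\leq\val t$.
By~\eqref{eq:both} applied to $t'$, both conclusions follow from
$R_A\val{t'}<\maj t$. Since $R_A\val{t'}\in\D_A$ and truncation preserves $<$,
it suffices to prove this with the outer truncation of $\maj t$ removed.
\begin{itemize}
\item $(\pi)$, with $t=\pi_A(r\times s)$ and $s:B$: By Lemma~\ref{lem:R}(2),
  \[
  R_A\val r<R_{A\wedge B}(\val r+\val s)=\maj{r\times s}.
  \]
\end{itemize}
For the other two rules, $t=vs$, where $v:B\Rightarrow A$ is an introduction and
$s:B$. Put $f=\val v$, $g=\val s$, and $|B\Rightarrow A|=n+1$. As $g\in\D_n$,
Lemma~\ref{lem:R}(3) gives $Q_n(f,g)<R_{n+1}f\cdot g=\maj v\cdot\val s$. So we
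only need $R_A\val{t'}\leq Q_n(f,g)$.
\begin{itemize}
\item $(\beta)$, with $v=\lambda x^B.r$: By Lemmas~\ref{lem:subst},
  \ref{lem:app}(2), and~\ref{lem:R}(4), in this order,
  \[
  R_A\val{r[s/x]}\leq R_A\val r_{\rho[x:=R_Bg]}\leq R_A(f\cdot R_Bg)\leq Q_n(f,g).
  \]
\item $(\zeta)$, with $v=r_1\times r_2$: The type of $r_i$ is a conjunct of
  $B\Rightarrow A$, and that of $r_is$ is a conjunct of $A$, so both have weight
  at most $n$. By~\eqref{eq:both}, $\maj{r_i}\leq R_n\val{r_i}\leq R_nf$. Hence
  $\val{r_is}\leq R_n(R_nf\cdot R_ng)$, and
  \[
  R_A\val{r_1s\times r_2s}\leq R_n\bigl(2\,R_n(R_nf\cdot R_ng)\bigr)=Q_n(f,g).
  \]
\end{itemize}

\noindent\emph{Closure rules.} The rule deriving $\re$ from $\basicre$ is
immediate. In the six context rules, a subterm in major position is reduced by
$\basicre$ and enters Definition~\ref{def:interp} through its major value. Any
other subterm is reduced by $\re$ and enters through its value. In both cases,
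the quantity used decreases strictly, for every valuation, by the induction
hypothesis. Sum, application, truncation, and $R_A$ preserve $<$, and
$\Lambda_B\Phi<\Lambda_B\Psi$ whenever $\Phi(g)<\Psi(g)$ for all $g$. So both
values of $t$ decrease strictly.
\end{proof}

\begin{definition}[Measure]
The measure of a term $r$ is the natural number $\mu(r)=\val r_{\rho_0}(0)$,
where $\rho_0$ maps every variable to $0$.
\end{definition}

\begin{theorem}[Strong normalization]\label{thm:SN}
If $r:A$, then every $\toreq$-reduction sequence starting from $r$ has at most
$\mu(r)$ steps.
\end{theorem}
\begin{proof}
Suppose $r\eq^*r'\re s'\eq^*s$. All the terms in this chain have type $A$, by
Theorem~\ref{thm:SR}. By Lemmas~\ref{lem:inv} and~\ref{lem:decrease},
$\mu(r)=\mu(r')>\mu(s')=\mu(s)$.
\end{proof}

\begin{remark}
A rule commuting two abstractions,
$\lambda x^A.\lambda y^B.r\eq\lambda y^B.\lambda x^A.r$ with $x\neq y$, is
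mentioned in~\cite{DD23} as a possible design choice. Its two sides are
introductions of equivalent types, and both have the value
$u\mapsto\val r_{\rho[x:=\tr uA,\,y:=\tr uB]}(u)$. So Theorem~\ref{thm:SN} still
holds, with the same bound, if this rule is added.
\end{remark}

\section{Consistency}\label{sec:cons}

Consistency needs no analysis of normal forms, as the standard two-valued
argument is compatible with the isomorphisms.

\begin{theorem}[Consistency]\label{thm:cons}
No closed term has type $\tau$.
\end{theorem}
\begin{proof}
Give each type its Boolean truth value, with $\tau$ false. Equivalent types have
the same truth value. By induction on the typing derivation, if $r:A$ and all
the free variables of $r$ have true types, then $A$ is true. For
$\lambda x^B.s:B\Rightarrow C$, either $B$ is false or the induction hypothesis
applies to $s$. The other cases are immediate.
\end{proof}

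The last step is the same as in~\cite{DD23}.

\begin{corollary}[Introduction property]
Every closed term in normal form is an introduction. Hence every maximal
reduction sequence starting from a closed term ends with an introduction.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:cons}, the type of a closed term is an implication or a
conjunction. So $(\eta)$ or $(\delta)$ applies to it, unless it is an
introduction. The second claim follows from Theorem~\ref{thm:SN}, since the
reducts of a closed term are closed.
\end{proof}

\section{Conclusion}

The termination of \OCe follows from a numerical measure, once pairing is read
as addition and one operator is charged for both cuts and expansions. The proof
needs no description of the terms equivalent to a given one, no finiteness of
equivalence classes, no notion of neutral term, and no nested induction. Beyond
unicity of types and subject reduction, all it uses about the isomorphisms is
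that they preserve a weight which grows with both connectives.

The bound $\mu$ was chosen for the brevity of the proof, and we make no claim
that it is tight. The argument also relies on each type having a finite weight,
so it does not apply as it stands to the polymorphic calculus of~\cite{PSI}.

\end{document}
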